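\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\h}{\mathbf{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\e}{\mathcal{E}}
\newcommand{\mbar}{\overline{M}}
\newcommand{\Eo}{E^{l}_{\mathrm{ord}}}

\begin{document}

\title{\textbf{Hyperelliptic Curves on $\PP^1\times\PP^1$ and the Invariants of
Hilb$^2(\PP^1\times\PP^1)$:\\ a Correction and a Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Pontoni \cite{p} states a binomial formula relating genus zero Gromov--Witten
invariants of Hilb$^2(\PP^1\times\PP^1)$ to numbers of hyperelliptic curves. We
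show by two explicit computations that it is false in the generality claimed. We
give a short self-contained proof of a corrected statement. It holds in every
bidegree and genus, and it yields the original formula under numerical
hypotheses whose bounds cannot be raised.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The genus zero Gromov--Witten invariants of a homogeneous variety are true counts
of rational curves. When there are several orbits, the curves in the small orbits
may move in families that are too large, and their share of the invariants has to
be found separately. Graber \cite{gr} did this for Hilb$^2(\PP^2)$ and so counted
hyperelliptic plane curves. Wise \cite{w} obtained the same numbers from the
orbifold symmetric square.

Pontoni \cite{p} takes up the case of $Q=\PP^1\times\PP^1$ and
$\h=\mathrm{Hilb}^2(Q)$. Let $k+3l=2d_1+2d_2+1$. Let $E^l((d_1,d_2),h)$ be the
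number of hyperelliptic curves of genus $h$ and bidegree $(d_1,d_2)$ which pass
through $k$ general points and contain $l$ general pairs of points as conjugate
pairs. The main enumerative result of \cite{p}, Theorem 4.12 in the arXiv text
(to which all our references are made), asserts that
\begin{equation}\label{eq:P}
\langle T_{13}^l\,T_4^k\rangle_{\beta(d_1,d_2,g)}
=\sum_{h\geq g}\binom{2h+2}{h-g}E^l((d_1,d_2),h).
\end{equation}
Here $T_{13}$ is the point class, $T_4$ is the class of subschemes containing a
given point, and $\beta(d_1,d_2,g)$ is the class written
$(d_2,d_1,d_1+d_2-g-1)$ in \cite{p}.

\emph{This formula cannot be proved at full strength, because it is false.} We
find
\[
\langle T_4^{13}\rangle_{\beta(2,4,3)}=-1,\qquad
\langle T_{13}\,T_4^{12}\rangle_{\beta(3,4,3)}=2 .
\]
The first invariant is negative, and for the second the right-hand side of
(\ref{eq:P}) is zero. The cause is that every smooth curve of bidegree $(2,a)$ is
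hyperelliptic, and these curves have too many moduli once $a\geq4$.

What we prove instead is Theorem \ref{thm:main}. In all cases it splits the
invariant into the expected binomial sum and a term coming from curves in two
explicit divisors. It gives (\ref{eq:P}) exactly as stated whenever
\begin{equation}\tag{$*$}
k\leq 11,\quad\text{or}\quad\min(d_1,d_2)\leq1,\quad\text{or}\quad
\max(d_1,d_2)\leq3 .
\end{equation}
The two examples show that none of these three bounds can be raised. We do not
claim that (\ref{eq:P}) fails in every case outside $(*)$, and we do not evaluate
the extra term in general. The quantum cohomology computations of \cite{p} are
not discussed here.

The passage from hyperelliptic curves to rational curves in $\h$, the combs, and
the binomial coefficient are due to Graber. So are the ideas of cutting a curve
at a node and of applying Kleiman's dimension count \cite{kl} orbit by orbit. We
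use no result of \cite{gr} or \cite{p}, and the proof is shorter than theirs in
two places.

(1) In \cite{gr,p} the multiply covered teeth of a comb are shown to contribute
zero by comparison with the invariants of an auxiliary blown-up plane. Here this
follows from the Euler sequence and a count of ranks. The step makes no use of
the particular surface $Q$.

(2) The case analysis of degenerate curves is replaced by one observation: a
minimal degenerate curve in $\mathrm{Sym}^2Q$ is a star. Two linear inequalities
then finish the argument and produce the number $11$.

Section one fixes the geometry of $\h$. Section two computes the contribution of
combs. Section three contains the theorem and the counterexamples.

\section{The Hilbert scheme Hilb$^2(\PP^1\times\PP^1)$}

\textbf{Notations and conventions:} the ground field is $\mathbb{C}$, and
$q_1,q_2$ are the projections of $Q$. A map $\mu$ from a curve to $Q$ has
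bidegree $(\deg q_1\mu,\deg q_2\mu)$.

\subsection{Divisors and curve classes}

The universal family $\UU\subset\h\times Q$ is the blowup of $Q\times Q$ along
the diagonal. It is a double cover of $\h$, branched along the smooth divisor
$\Delta$ of non-reduced subschemes. The fibre of $\UU\to Q$ over $p$ is a smooth
surface $\Gamma(p)\subset\h$, of class $T_4$.

The Hilbert--Chow morphism $\h\to X=\mathrm{Sym}^2Q$ is crepant and is an
isomorphism off $\Delta$. On $\Delta$ it is a $\PP^1$-bundle $s:\Delta\to Q$,
whose fibres $F$ have $\Delta\cdot F=-2$.

Let $T_i$ be the pullback of the hyperplane class under the map
$\h\to X\to\mathrm{Sym}^2\PP^1=\PP^2$ induced by $q_i$. Then $T_1+T_2$ comes from
an ample class on $X$, and $-K_\h=2(T_1+T_2)$. We write $\beta(d_1,d_2,g)$ for
the curve class with
\[
T_1\cdot\beta=d_1,\qquad T_2\cdot\beta=d_2,\qquad\Delta\cdot\beta=2g+2 .
\]
We call $(d_1,d_2)$ its bidegree and $d=d_1+d_2$ its degree. Subtracting $F$
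keeps the bidegree and raises $g$ by one.

\subsection{The divisors $\Sigma_1$ and $\Sigma_2$}\label{sec:sigma}

Let $\Sigma_i\cong\PP^1\times\PP^2$ be the divisor of subschemes contained in a
fibre of $q_i$. These two divisors are disjoint. Pulling back the discriminant
conic of $\mathrm{Sym}^2\PP^1$ gives $2T_i=\Delta+2\Sigma_i$, so
\begin{equation}\label{eq:sigma}
\Sigma_i\cdot\beta(d_1,d_2,g)=d_i-g-1 .
\end{equation}
On $\Sigma_1$ the classes $T_1$, $T_2$, $\Delta$, $\Sigma_1$ restrict to
$\OO(2,0)$, $\OO(0,1)$, $\OO(0,2)$, $\OO(2,-1)$. The scheme
$\Gamma(p)\cap\Sigma_1$ is a line in the plane $\{q_1(p)\}\times\PP^2$.

A divisor $D\subset Q$ of bidegree $(2,a)$ containing no fibre of $q_1$ defines a
\emph{section}
\[
\sigma_D:\PP^1\to\Sigma_1,\qquad x\mapsto D\cap q_1^{-1}(x),
\]
of class $\beta(2,a,a-1)$. In this way the maps of degree $(1,a)$ to
$\PP^1\times\PP^2$, up to reparametrization, form an open subset
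$V_a\subset\PP^{3a+2}$. The section meets $\Gamma(p)$ exactly when $p\in D$, and
it is transversal to $\Delta$ exactly when $D$ is smooth. The normal bundle of
$\Sigma_1$ has degree $2-a$ on it. Everything is symmetric in the two factors.

\subsection{The action of $PGL(2)\times PGL(2)$}

The group $G=PGL(2)\times PGL(2)$ has four orbits on $X$: the open orbit, the
threefolds $\Sigma_i-\Delta$, and the diagonal, which is a copy of $Q$. We call a
nonconstant map $\PP^1\to X$ \emph{ordinary}, \emph{special} or \emph{diagonal}
according as its generic point lands in an orbit of dimension $4$, $3$ or $2$.
Ordinary and special maps lift uniquely to $\h$, and we identify them with their
lifts.

\begin{lemma}\label{lem:dim}
Up to reparametrization, the maps of degree $d$ form a family of finite type and
of dimension
\begin{itemize}
\item $2d+1$ if they are ordinary, and then $f^*T_\h$ is globally generated;
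\item $2e+3a$ if they are special, of degree $(e,a)$ in $\PP^1\times\PP^2$, and
then $d=2e+a$;
\item $d-1$ if they are diagonal.
\end{itemize}
\end{lemma}
\begin{proof}
For an ordinary map, the vector fields of $G$ generate $f^*T_\h$ generically, so
this bundle is a sum of line bundles of nonnegative degree. The family is
therefore smooth of dimension $-K_\h\cdot\beta+1$. Only finitely many classes
occur, since $\Delta\cdot\beta\geq0$ and $\Sigma_i\cdot\beta\geq0$. The other two
numbers are the expected dimensions for the homogeneous targets
$\PP^1\times\PP^2$ and $Q$. A diagonal map has degree $d/2$ in $Q$.
\end{proof}

\begin{lemma}\label{lem:meet}
Fix a nonconstant map $B:\PP^1\to X$. Let $N$ be a $G$-invariant family of
ordinary maps, or of special maps to one $\Sigma_i$. The members of $N$ whose
image meets that of $B$ form a family of dimension at most $\dim N-\kappa$. Here
$\kappa=1$ if $B$ is diagonal, or if $B$ and the members of $N$ are special in
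the same $\Sigma_i$. Otherwise $\kappa=2$.
\end{lemma}
\begin{proof}
Let $Y\in N$. For $y,b$ in an orbit $O$, the set $\{\gamma\in G:\gamma y=b\}$ has
codimension $\dim O$. So the $\gamma$ for which $\gamma Y$ meets $B$ in $O$ have
codimension at least $\dim O-\dim(Y\cap O)-\dim(B\cap O)$. This number is at
least $\kappa$ for each of the four orbits. Now use the action map
$G\times N\to N$, whose fibres all have dimension $\dim G$.
\end{proof}

\section{Virtual Fundamental Classes}

We use the following standard facts \cite{beh,bf}. The stack
$\mbar=\mbar_{0,n}(\h,\beta)$ has a virtual class of dimension $2d+1+n$, and each
of its components has at least this dimension. Its virtual tangent bundle is
\[
T^{vir}=R\pi_*f^*T_\h+T_{\mathfrak M_{0,n}},
\]
where the last term stands for deformations minus automorphisms of the pointed
domain. On a smooth open substack, the virtual class is the top Chern class of
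the obstruction bundle $\e$ (\cite{bf}, Proposition 5.6), and
$\e=T_{\mbar}-T^{vir}$ in $K$-theory.

\subsection{Deformation theory}

\begin{lemma}\label{lem:node}
Let $f:C\to\h$ be a stable map and $Y\subset\h$ a smooth divisor. Let
$R\subset C$ be a subcurve mapped into $Y$ and meeting the rest of $C$ in a
single node $t$, where the other branch is transversal to $Y$. If
$H^0(R,f^*\OO(Y)(t))=0$, then every first order deformation of $f$ preserves the
node $t$ and maps the deformation of $R$ into $Y$.
\end{lemma}
\begin{proof}
Let $f_\epsilon$ be the deformation and $y\in H^0(\OO(Y))$ the equation of $Y$.
On $R-t$ we have $f_\epsilon^*y=\epsilon\tau$ for a section $\tau$ of
$f^*\OO(Y)$. Near $t$ the deformed curve is $uv=\lambda\epsilon$, with
$R=\{u=0\}$. By transversality $f_\epsilon^*y=u\phi+\epsilon\psi$ with $\phi$ a
unit. Substituting $u=\lambda\epsilon/v$ gives
\[
\tau=\lambda\,\phi(0,v)/v+\psi(0,v).
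\]
Thus $\tau$ is a section of $f^*\OO(Y)(t)$ on $R$, so $\tau=0$. Its residue
vanishes too, so $\lambda=0$.
\end{proof}

For $c\geq1$ let $M(c)$ be a fibre of $ev:\mbar_{0,1}(\PP^1,c)\to\PP^1$. Since
$\PP^1$ is homogeneous, $M(c)$ is smooth and proper of dimension $2c-2$. The
stack $M(1)$ is a point, and we let $M(0)$ be a point as well.

\begin{lemma}\label{lem:h0}
Let $(R,t)\to\PP^1$ be a point of $M(c)$, $c\geq1$, and let $L$ be the pullback
of $\OO(-1)$. Then $H^0(R,L^j(t))=0$ whenever $jc\geq2$.
\end{lemma}
\begin{proof}
Let $R_0$ be the component through $t$. Say it has degree $c_0$ and contains
$\nu$ nodes. By stability each of the $\nu$ subtrees attached to $R_0$ has
positive degree, so a section vanishes on all of them. On $R_0$ it is then a
section of a line bundle of degree $1-jc_0$ with $\nu$ prescribed zeros. It
remains to see that $jc_0+\nu\geq2$. If $\nu=0$ then $c_0=c$. If $c_0=0$ then
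$\nu\geq2$ by stability. Otherwise both terms are positive.
\end{proof}

\subsection{The moduli space of combs}

\begin{definition}
A \emph{handle} is an $n$-pointed map $f_0:\PP^1\to\h$ without automorphisms and
transversal to $\Delta$, such that $H^1(f_0^*T_\h)=0$ and the marked points are
distinct and lie outside $f_0^{-1}(\Delta)$. A \emph{comb} is obtained by
attaching a \emph{tooth} at some of the points $t\in f_0^{-1}(\Delta)$. A tooth
is a one-pointed stable map of positive degree to the fibre of $s$ through
$f_0(t)$.
\end{definition}

The handles of class $\beta_0$ form an open subset $\mathcal H$ of
$\mbar_{0,n}(\h,\beta_0)$, smooth of the expected dimension. Put
$m=\Delta\cdot\beta_0$. The combs of class $\beta=\beta_0+cF$ over these handles
form a stack $\mathcal K\to\mathcal H$ which is \'etale locally a product, with
fibre
\[
K=\coprod_{c_1+\dots+c_m=c}M(c_1)\times\dots\times M(c_m).
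\]

\begin{proposition}\label{prop:comb}
The stack $\mathcal K$ is a smooth open substack of $\mbar_{0,n}(\h,\beta)$, and
\[
\int_Kc_{top}(\e)=\binom mc .
\]
\end{proposition}
\begin{proof}
On a tooth $\OO(\Delta)$ pulls back to $L^2$. By Lemmas \ref{lem:h0} and
\ref{lem:node}, a first order deformation of a comb splits into a deformation of
the handle and deformations of the teeth inside $\Delta$. Since
$H^0(R,\OO_R)=\mathbb{C}$, each deformed tooth stays in a fibre of $s$. Hence
$\mathcal K\to\mbar$ is bijective on tangent spaces. As $\mathcal K$ is smooth,
this map is \'etale. It is injective and preserves automorphism groups, so it is
an open immersion.

Fix a component $K'=\prod M(c_i)$ of $K$. Since $K_\h\cdot F=0$, the rank of $\e$
is $\dim K'$. If every $c_i\leq1$, then $K'$ is a point and contributes $1$.
There are $\binom mc$ such components.

Suppose some $c_i\geq2$. We compute in the $K$-theory of $K'$ modulo trivial
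bundles, so that the handle and the teeth of degree one can be ignored. The
bundle $T_\h|_F$ is filtered with quotients $T_F$, $\OO^{\oplus2}$ and $\OO(-2)$.
Therefore a tooth $(R,t)$ contributes
\[
\begin{array}{ll}
R\pi_*f^*T_F+T_{\mathfrak M_{0,1}}&\text{to }T_{\mathcal K},\\[2pt]
R\pi_*f^*T_F+T_{\mathfrak M_{0,1}}+R\pi_*L^2+T_tR\quad&\text{to }T^{vir},
\end{array}
\]
where the line $T_tR$ accounts for smoothing the node $t$. Now use the exact
sequences
\[
0\to L^2\to L^{\oplus2}\to\OO\to0,\qquad0\to L\to L(t)\to T_tR\to0 .
\]
The first is the Euler sequence, and the second holds because $L$ is trivial
along the section $t$. They give
$R\pi_*L^2+T_tR\equiv R\pi_*L+R\pi_*L(t)$. By Lemma \ref{lem:h0} neither $L$ nor
$L(t)$ has sections on a tooth of degree at least two, so
\[
\e\equiv\bigoplus_{c_i\geq2}\bigl(R^1\pi_*L\oplus R^1\pi_*L(t)\bigr).
\]
The right-hand side is a vector bundle of rank $\sum_{c_i\geq2}(2c_i-3)$, while
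$\dim K'=\sum_{c_i\geq2}(2c_i-2)$. Its Chern class of degree $\dim K'$ vanishes,
and so does that of $\e$.
\end{proof}

\begin{rem}
The value $\binom mc$ is Graber's. The openness of combs has orbifold analogues
in \cite{w,ro}. A similar splitting of an obstruction bundle into a line bundle
and terms $R^1\pi_*L$ occurs for the classes $cF$ in the work of Li and Qin
\cite{lq}.
\end{rem}

\section{Enumerative applications}

Fix $d_1,d_2,g,k,l\geq0$ with $d=d_1+d_2\geq1$ and $k+3l=2d+1$. Put $n=k+l$ and
$\beta=\beta(d_1,d_2,g)$. Choose general points $p_1,\dots,p_k\in Q$ and
$Z_1,\dots,Z_l\in\h$. We call the $\Gamma(p_i)$ and the $Z_j$ the
\emph{conditions}, and we write $\Gamma\subset\h^n$ for their product. Its
codimension $2k+4l$ equals the virtual dimension of $\mbar$. A \emph{solution} is
a point of $ev^{-1}(\Gamma)\subset\mbar$. The invariant
$\langle T_{13}^lT_4^k\rangle_\beta$ is the degree of the zero-cycle
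$\Gamma^![\mbar]^{vir}$ on $ev^{-1}(\Gamma)$.

\subsection{The basic correspondence}

A \emph{hyperelliptic curve} on $Q$ is a triple $(D,\iota,\mu)$, taken up to
isomorphism. Here $D$ is a smooth connected projective curve, $\iota$ is an
involution with $D/\iota\cong\PP^1$, and $\mu:D\to Q$ satisfies
$\mu\iota\neq\mu$. The rule $y\mapsto\{\mu(y),\mu(\iota y)\}$ defines a map
$f:D/\iota\to\h$ of the same bidegree, and $D$ is the normalization of $f^*\UU$.
The curve passes through $p$ when $f$ meets $\Gamma(p)$. It contains $Z_j$ as a
conjugate pair when $f$ passes through $Z_j$.

Let $E^l(h)=E^l((d_1,d_2),h)$ be the number, possibly infinite, of hyperelliptic
curves of genus $h$ and bidegree $(d_1,d_2)$ meeting the conditions. Let $\Eo(h)$
count those with $f$ ordinary, that is, with neither $q_1\mu$ nor $q_2\mu$
invariant under $\iota$. The two numbers agree when $l\geq1$.

\begin{lemma}\label{lem:handles}
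Let $h\geq0$. Consider the ordinary maps $f$ of class $\beta(d_1,d_2,h)$ with
points $x_1,\dots,x_n\in\PP^1$, not assumed distinct, which map to the respective
conditions. There are finitely many, and their number is $\Eo(h)$. Each of them
is a handle and a reduced point of $ev^{-1}(\Gamma)$.
\end{lemma}
\begin{proof}
Let $N$ be the stack of all $(f;x_1,\dots,x_n)$ with $f$ ordinary of this class.
It is smooth of dimension $2k+4l$. The following properties hold on a dense open
subset $N^\circ$.

(i) \emph{The map $f$ is transversal to $\Delta$.} The evaluation map of the
universal curve is smooth, because $f^*T_\h$ is globally generated. So the
preimage of $\Delta$ is smooth, and we apply generic smoothness to its projection
to the space of maps. For such $f$, the curve $D=f^*\UU\subset\PP^1\times Q$ is
smooth and connected of genus $h$.

(ii) \emph{The map $\mu:D\to Q$ is birational onto its image.} By
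(\ref{eq:sigma}) we have $d_i\geq h+1$. So $\mu^*T_Q$ is a sum of line bundles of
degree at least $2h+2$, and $H^1(\mu^*T_Q(-y-y'))=0$ for all $y\neq y'$ in $D$.
Thus identifying two given points imposes two conditions on the deformations of
$\mu$, and a general deformation identifies only finitely many pairs. It still
embeds $D$ in $\PP^1\times Q$, so it comes from a deformation of $f$.

(iii) \emph{The $x_i$ are distinct and outside $f^{-1}(\Delta)$, and
$\mu^{-1}\mu(y)=\{y\}$ for each $y\in D$ lying over one of them.} Given (i) and
(ii), this holds for general $x_i$.

Let $\tilde N\to N$ be the finite flat cover which chooses a point of $f^*\UU$
over each of $x_1,\dots,x_k$. The objects in the statement form the fibre of the
natural map $\tilde N\to Q^k\times\h^l$ over our general point. Source and target
have the same dimension, so this fibre is finite and lies over $N^\circ$. There
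$\tilde N$ is smooth, so the fibre is reduced by generic smoothness. By (ii) the
map $f$ has no automorphisms, so it is a handle. By (iii) it determines the
$x_i$.

Each such $f$ gives a curve counted by $\Eo(h)$. Conversely, a curve counted by
$\Eo(h)$ gives an ordinary map of class $\beta(d_1,d_2,h')$, and $h'\geq h$
because the branch points map to $\Delta$. By what we have just proved, this map
is transversal to $\Delta$. Hence $h'=h$.
\end{proof}

\subsection{Enumerative results}

The following proposition is proved in \S\ref{sec:proof}.

\begin{proposition}\label{prop:trees}
Consider finitely many nonconstant maps $\PP^1\to X$ of total bidegree
$(d_1,d_2)$. Suppose that the union of their images is connected and meets all
the conditions. Then one of the following holds.
\begin{itemize}
\item[(a)] There is only one map. It is ordinary, or it is a section of bidegree
$(2,3)$ or $(3,2)$.
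\item[(b)] Some map is special, and $(*)$ fails. If moreover $k=12$, one of the
maps is a section of bidegree $(2,4)$ or $(4,2)$ meeting all twelve
$\Gamma(p_i)$.
\end{itemize}
\end{proposition}

\begin{theorem}\label{thm:main}
For all $d_1,d_2,g,k,l$ as above, the numbers $\Eo(h)$ are finite, and the
solutions with a special component form an open and closed part of
$ev^{-1}(\Gamma)$. If $\varepsilon$ is the degree of $\Gamma^![\mbar]^{vir}$ on
that part, then
\[
\langle T_{13}^l\,T_4^k\rangle_\beta
=\sum_{h\geq g}\binom{2h+2}{h-g}\Eo(h)+\varepsilon .
\]
If $(*)$ holds, then the numbers $E^l(h)$ are finite and formula (\ref{eq:P}) is
true.
\end{theorem}
\begin{proof}
Let $f:C\to\h$ be a solution with no special component. Apply Proposition
\ref{prop:trees} to the components not contracted in $X$. There is just one, say
$C_0$, and it is ordinary. Its class is $\beta-cF=\beta(d_1,d_2,h)$ with
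$h=g+c\geq g$.

Collapse the rest of $C$ onto $C_0$. The marked points still map to the
conditions, since these are, as sets, preimages of subsets of $X$. By Lemma
\ref{lem:handles} we obtain a handle, so the collapsed marked points are distinct
and outside $f^{-1}(\Delta)$. A subtree attached to $C_0$ outside
$f^{-1}(\Delta)$ would be contracted in $\h$, and by stability it would carry two
marked points. This is impossible. A subtree attached on $f^{-1}(\Delta)$ carries
no marked point, so it is a tooth. Hence $f$ is a comb.

Conversely, every comb of class $\beta$ over one of the $\Eo(h)$ handles is a
solution with no special component. On $\mathcal K$ the evaluation map factors
through $\mathcal H$, where the handle is a reduced isolated solution. By
Proposition \ref{prop:comb}, the combs over it form an open and closed part $K$
of $ev^{-1}(\Gamma)$, cut out transversally in $\mathcal K$. This part
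contributes $\binom{2h+2}{h-g}$. The sum over $h$ is finite by (\ref{eq:sigma}).
This proves the first assertion.

Assume $(*)$, so that case (b) of Proposition \ref{prop:trees} cannot occur. Then
$\varepsilon=0$ and $E^l=\Eo$, unless $l=0$ and $\{d_1,d_2\}=\{2,3\}$. In that
case $k=11$, and there is exactly one special map meeting the conditions. It is
the section $\sigma_D$ defined by the unique curve $D$ of this bidegree through
the eleven points. The curve $D$ is smooth of genus $2$, and the $p_i$ are
general on it.

The normal bundle of $\Sigma_i$ restricts to $\OO(-1)$ on $\sigma_D$. So
$H^1(\sigma_D^*T_\h)=0$, and the first order deformations of $\sigma_D$ are those
of $D$. The eleven linear conditions on $D$ are independent, so $\sigma_D$ is a
handle and a reduced solution. The argument above applies to it and gives
$\varepsilon=\binom{6}{2-g}$, to be read as zero if $g>2$. This is exactly the
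term that $D$ adds to the right-hand side of (\ref{eq:P}).
\end{proof}

\subsection{Proof of Proposition \ref{prop:trees}}\label{sec:proof}

\textbf{STEP 1: trees.} Take the given maps as the vertices of a tree in which
adjacent vertices have intersecting images. Assign each condition to one vertex
that meets it. Give $\Gamma(p_i)$ weight $1$ and $Z_j$ weight $3$. Write $w_v$
and $d_v$ for the weight and degree of a vertex $v$, and extend both additively
to subtrees.

The \emph{type} of a tree consists of its graph, the assignment of conditions,
and the generic orbit and bidegree of each vertex. There are finitely many types
of degree at most $d$. Since the conditions are general, a type which occurs for
them occurs for a dense set of conditions. A fixed curve meets $\Gamma(p)$ for at
most a one-dimensional set of $p$ in the surface $Q$, and it contains a
one-dimensional set of points of the fourfold $X$. Therefore:
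\begin{equation}\label{eq:w}
\begin{array}{c}
\text{the weight of a subtree is at most the dimension}\\
\text{of the family of configurations of maps of its type.}
\end{array}
\end{equation}

Call a subtree \emph{heavy} if its weight exceeds twice its degree. The whole
tree is heavy. Call a subtree \emph{simple} if it is a single vertex as in (a). A
simple vertex moves in a family of dimension $2d_v+1$, by Lemma \ref{lem:dim}. So
if it is heavy, then $w_v=2d_v+1$ by (\ref{eq:w}).

\medskip\noindent
\textbf{STEP 2: reduction to a star.} Suppose (a) fails. Let $S$ be minimal among
the heavy subtrees that are not simple. Removing an edge cuts $S$ into two parts.
One of them is heavy, and hence simple. So every edge of $S$ ends in a heavy
simple leaf. Thus $S$ is a star, with a centre $B$ and $m\geq0$ such leaves $v$.
We claim that
\begin{equation}\label{eq:star}
w_B+m\geq2d_B+1,\qquad w_B+\sum_v\kappa_v\leq n_B ,
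\end{equation}
where $n_B$ is the dimension given by Lemma \ref{lem:dim} and $\kappa_v$ is given
by Lemma \ref{lem:meet}. The first inequality says that $S$ is heavy. The second
is (\ref{eq:w}), because once $B$ is fixed each leaf has at most $w_v-\kappa_v$
moduli.

If $B$ is diagonal, then $w_B+m\leq d_B-1$, which is absurd. If $B$ is ordinary,
then $w_B+2m\leq2d_B+1$. This forces $m=0$, so $S$ is simple, a contradiction.
Hence $B$ is special.

\medskip\noindent
\textbf{STEP 3: the special centre.} Say $B$ lies in $\Sigma_1$ with degree
$(e,a)$, so that its bidegree is $(2e,a)$. It meets no $Z_j$, so $w_B$ is the
number of points $p_i$ assigned to it. Let $m'$ be the number of leaves that are
special in $\Sigma_1$, and put $m''=m-m'$. Then (\ref{eq:star}) reads
\[
w_B+m'+m''\geq4e+2a+1,\qquad w_B+m'+2m''\leq2e+3a .
\]
It follows that
\[
a\geq2e+1+m'',\qquad w_B+m'\geq6e+a+2\geq3 .
\]

Suppose $m'\geq1$. Each of these $m'$ leaves has bidegree $(2,3)$ and carries
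eleven points. So $k\geq w_B+11m'\geq13$, $d_1\geq2$ and $d_2\geq3+a\geq4$.

Suppose $m'=0$, so that $w_B\geq3$. A fibre of $q_1$ contains at most one $p_i$,
so $e\geq1$ and $a\geq3$. If $a=3$, then $e=1$ and $m=0$, and $S$ would be
simple. So $a\geq4$. Hence $d_1\geq2$, $d_2\geq4$ and $k\geq w_B\geq6e+a+2\geq12$.
If $k=12$, then $(e,a)=(1,4)$ and $w_B=12$.

In both cases (b) holds. \qed

\subsection{Two counterexamples}

\begin{proposition}\label{prop:ex1}
$\langle T_4^{13}\rangle_{\beta(2,4,3)}=-1$.
\end{proposition}
\begin{proof}
The divisors of bidegree $(2,4)$ form a $\PP^{14}$. Those which are reducible or
non-reduced form a subset of dimension $12$. So the divisors through the thirteen
general points form a line $P\subset V_4$, all of whose members are integral.

Let $f$ be a solution. It meets $\Delta$, so $f^*\UU$ is connected. The image of
$f^*\UU$ in $Q$ is therefore the support of its pushforward cycle, a divisor of
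bidegree $(2,4)$. This divisor contains the $p_i$, so it belongs to $P$ and is
integral. Hence only one component $B$ has positive degree, and its class is
$\beta(2,4,3+c)$ with $c\geq0$. By (\ref{eq:sigma}), $\Sigma_1\cdot B<0$, so
$B\subset\Sigma_1$. Then $0=\Sigma_2\cdot B=-c$. The sets
$\Gamma(p_i)\cap\Sigma_1$ are pairwise disjoint, so there is no contracted
component. The solutions are thus the sections $\sigma_D$ with $D\in P$, marked
at $x_i=q_1(p_i)$.

The normal bundle of $\Sigma_1$ restricts to $\OO(-2)$ on $\sigma_D$ and has no
sections. So near the solutions $\mbar$ is an open subset of
$V_4\times(\PP^1)^{13}$. In it the conditions $x_i=q_1(p_i)$ and $p_i\in D$ cut
out $P$ transversally. As $\Sigma_1$ is homogeneous, the obstruction bundle is
$R^1\pi_*f^*\OO(2,-1)$. The universal map $P\times\PP^1\to\PP^2$ pulls $\OO(1)$
back to $\OO_P(1)\boxtimes\OO(4)$. Hence
\[
\e|_P=\OO_P(-1)\otimes H^1(\PP^1,\OO(-2))\cong\OO_P(-1),
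\]
which has degree $-1$.
\end{proof}

No way of counting curves makes the right-hand side of (\ref{eq:P}) negative. In
fact $E^0((2,4),3)$ is infinite. The next example shows that the formula also
fails when all the numbers in it are finite.

\begin{proposition}\label{prop:ex2}
$\langle T_{13}T_4^{12}\rangle_{\beta(3,4,3)}=2$, while $E^1((3,4),h)=0$ for all
$h\geq3$.
\end{proposition}
\begin{proof}
An ordinary map of class $\beta(3,4,h)$ has $h\leq2$, by (\ref{eq:sigma}). With
Lemma \ref{lem:handles} this gives the second assertion. It also excludes case
(a) of Proposition \ref{prop:trees} for a solution.

So a solution contains a section $\sigma_D$ with $D$ of bidegree $(2,4)$ through
the twelve points. There is exactly one more component $A$ of positive degree. It
has bidegree $(1,0)$ and passes through $Z_1=\{z,z'\}$. Along $A$ one of the two
points is therefore fixed, and the other runs through its fibre of $q_2$. This
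gives two choices for $A$. Say $z$ is the fixed point.

The curve $A$ misses $\Delta$, so $[A]+[\sigma_D]=\beta$ and no fibre of $s$
occurs. It meets $\Sigma_1$ once, transversally, at $\{z,z''\}$, where
$z''=(q_1(z),q_2(z'))$. By connectedness $D$ contains $z$ and $z''$. Together
with the twelve general points, these impose fourteen independent linear
conditions, which determine $D$. This $D$ is a general member of the system
through $z$ and $z''$. It is smooth, since $G$ is transitive on such pairs and
every smooth $D$ contains one. The marked points and the node have distinct
images, so there is no contracted component. Thus there are exactly two
solutions, and they have no automorphisms.

Take a first order deformation of a solution which respects the conditions. Lemma
\ref{lem:node} applies with $Y=\Sigma_1$ and $R=\sigma_D$, because
$H^0(\OO(-1))=0$. So the node persists and the section stays in $\Sigma_1$. The
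normal bundle of $A$ is globally generated of degree zero, hence trivial, so $A$
cannot move while passing through $Z_1$. The node is then fixed by
transversality, and $D$ is fixed by the fourteen linear conditions. So the
tangent space of $ev^{-1}(\Gamma)$ is zero. It follows that $\mbar$ is smooth of
the expected dimension at both solutions and that $ev$ is transversal to $\Gamma$
there. Each solution contributes $1$.
\end{proof}

\begin{rem}
The triple $(k,\min(d_1,d_2),\max(d_1,d_2))$ is $(13,2,4)$ in Proposition
\ref{prop:ex1} and $(12,3,4)$ in Proposition \ref{prop:ex2}. So each of the three
bounds in $(*)$ is the best possible.
\end{rem}

\begin{rem}
Proposition \ref{prop:ex1} also contradicts the finiteness statement in
\cite{p}, Theorem 4.6, on which (\ref{eq:P}) rests. The error is in Step 3 of its
proof. There a curve in $\Sigma_1$ is projected to the Grassmannian of lines in
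$\PP^3$, and one bounds the number of general points through which the image can
pass. The points in question are not general. They all lie on the conic which
parametrizes the ruling, and a section maps onto that conic. For the effect of
components in exceptional divisors on the invariants of other blowups, see
\cite{ga}. For another invariant equal to $-1$ which comes from a pencil of
hyperelliptic curves, see \cite{hlq}.
\end{rem}

{\small
\begin{thebibliography}{HLQ}
\bibitem[Be]{beh} K. Behrend, \emph{Gromov--Witten invariants in algebraic
geometry}, Invent. Math. 127 (1997), 601--617.
\bibitem[BF]{bf} K. Behrend, B. Fantechi, \emph{The intrinsic normal cone},
Invent. Math. 128 (1997), 45--88.
\bibitem[Ga]{ga} A. Gathmann, \emph{Gromov--Witten invariants of blow-ups},
arXiv:math/9804043.
\bibitem[Gr]{gr} T. Graber, \emph{Enumerative geometry of hyperelliptic plane
curves}, J. Algebraic Geom. 10 (2001), 725--755; arXiv:math/9808084.
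\bibitem[HLQ]{hlq} J. Hu, W.-P. Li, Z. Qin, \emph{The Gromov--Witten invariants
of the Hilbert schemes of points on surfaces with $p_g>0$}, Internat. J. Math. 26
(2015), 1550009.
\bibitem[Kl]{kl} S. Kleiman, \emph{The transversality of a general translate},
Compositio Math. 28 (1974), 287--297.
\bibitem[LQ]{lq} W.-P. Li, Z. Qin, \emph{On 1-point Gromov--Witten invariants of
the Hilbert schemes of points on surfaces}, Turkish J. Math. 26 (2002), 53--68.
\bibitem[P]{p} D. Pontoni, \emph{Quantum cohomology of
Hilb$^2(\PP^1\times\PP^1)$ and enumerative applications}, arXiv:math/0407508.
\bibitem[R]{ro} S. Rose, \emph{Counting hyperelliptic curves on Abelian surfaces
with quasi-modular forms}, arXiv:1202.2094.
\bibitem[W]{w} J. Wise, \emph{The genus zero Gromov--Witten invariants of
$[\mathrm{Sym}^2\,\PP^2]$}, arXiv:math/0702219.
\end{thebibliography}}

\end{document}
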